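\documentclass[12pt,preprint,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{slashed}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{Dirac dark matter in a radiative neutrino model with a single singlet fermion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one Dirac fermion is enough for the $Z_3$ radiative neutrino
model with two inert doublets, with the relic density set by Yukawa
annihilation alone. The model of Okada and Shoji uses two such fermions,
and the one-fermion version has been thought to need coannihilation because
of $\mu\to e\gamma$. We parameterize the Yukawa couplings by a point in
the unit disc and find the zero of $\mu\to e\gamma$ in closed form. For
the normal ordering it exists for every Dirac phase and all scalar masses,
and it fixes the Majorana phase. For degenerate doublets, $\mu$--$e$
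conversion vanishes there too, and the relic density determines
$\mu\to3e$ independently of the overall mass scale. At the best fit of the
oscillation data, ${\rm BR}(\mu\to3e)\gtrsim2\times10^{-14}$. Dark matter of
3--5~TeV satisfies the constraints from neutrino oscillations, lepton flavor
violations, relic density and indirect detection, and its estimated
scattering rate is below the LZ limit.
\end{abstract}
\maketitle

\section{Introduction}
Neutrino oscillations require physics beyond the standard model, but they
leave the absolute masses and the Majorana phases undetermined. A model of
neutrino mass is most useful when it relates these quantities to other
observables, such as lepton flavor violations (LFVs).

Dark matter (DM) is a second reason to extend the standard model. In the
radiative seesaw scenario~\cite{Ma}, the DM particle runs in the loop that
generates the neutrino masses. If it is a singlet fermion that freezes out
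through its Yukawa couplings, these couplings are of order one. They then
tend to violate the bound on $\mu\to e\gamma$, which MEG~II has lowered to
$1.5\times10^{-13}$~\cite{MEG}.

A Dirac DM candidate arises when the loop contains two inert
doublets~\cite{MPR}. Okada and Shoji~\cite{OS} studied a $Z_3$ model of this
kind with two Dirac fermions. They gave a parameterization of its twelve
complex Yukawa couplings and found an allowed region by a scan. General
parameterizations have also been developed~\cite{master,GCI}; they solve the
neutrino mass constraint and leave the LFVs to be checked afterwards.
Hagedorn {\it et al.}~\cite{HHMS} studied the model with one Dirac fermion,
where oscillation data nearly fix the couplings. They concluded that LFVs
suppress the Yukawa annihilation and that coannihilation with the scalars is
needed. They mentioned that a tuned cancellation could relax their
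$\mu\to e\gamma$ bounds, but did not determine whether one occurs. The
recent classification of $Z_N$ models~\cite{YZ} also regards Yukawa
freeze-out as being in tension with LFVs. In the $Z_2$ model with Majorana
fermions, cancellations in $\mu\to e\gamma$ are known~\cite{IYZ}, and so is
the importance of box diagrams~\cite{TV}.

In this paper, we solve the one-fermion model analytically and show that it
needs neither a second fermion nor coannihilation. We obtain a necessary and
sufficient condition for $\mu\to e\gamma$ to vanish, and the data satisfy
it. We then derive predictions for the Majorana phase, $\mu\to3e$ and the DM
magnetic moment. We also find when $\mu\to e\gamma$, $\mu\to3e$ and
$\mu$--$e$ conversion can be removed together.

Sec.~II presents the model, the parameterization and the LFVs. Sec.~III
treats the DM and evaluates the formulas, and Sec.~IV contains our
conclusions. The appendices give the cross section and the loop functions.

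\section{Model setup}
\begin{table}[t]
\begin{tabular}{|c||c|c|c||c|c|c|}\hline
Fields & $L_L$ & $e_R$ & $N$ & $H$ & $H_1$ & $H_2$\\\hline
$SU(2)_L$ & $\bm2$ & $\bm1$ & $\bm1$ & $\bm2$ & $\bm2$ & $\bm2$\\
$U(1)_Y$ & $-1/2$ & $-1$ & $0$ & $1/2$ & $1/2$ & $1/2$\\
$Z_3$ & $1$ & $1$ & $\omega$ & $1$ & $\omega$ & $\omega^2$\\\hline
\end{tabular}
\caption{Field content, with $\omega=e^{2\pi i/3}$. There is only one Dirac
fermion $N$.}\label{tab:fields}
\end{table}

The fields are listed in Tab.~\ref{tab:fields}. In the mass basis of the
charged leptons, the new terms that we need are
\begin{equation}
-{\cal L}=u_i\,\bar L_i\tilde H_1N_R+v_i\,\bar L_i\tilde H_2N_L^C
+M\bar N_LN_R+\lambda_0(H^\dagger H_1)(H^\dagger H_2)+{\rm h.c.},
\end{equation}
where $u$ and $v$ are complex vectors in flavor space. As in
Ref.~\cite{OS}, the doublets $H_{1,2}$ have no vacuum expectation values,
and the two components of each have a common mass $m_{\eta_{1,2}}>M$. We
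write $x_{1,2}=M^2/m_{\eta_{1,2}}^2$. By \emph{degenerate doublets} we mean
$m_{\eta_1}=m_{\eta_2}\equiv m_\eta$, and we then write $x=M^2/m_\eta^2$.

We neglect the quartic couplings that $Z_3$ allows but a dark $U(1)$
forbids. This choice is radiatively stable. So is a small $\lambda_0$, since
lepton number is restored at $\lambda_0=0$.

\subsection{Active neutrino mass}
The coefficient of $\frac12\bar\nu_L\nu_L^C$ is, at one loop and first order
in $\lambda_0$~\cite{OS,HHMS},
\begin{equation}
m_\nu=R\,n,\qquad n=uv^T+vu^T,\qquad
|R|=\frac{|\lambda_0|v_H^2M}{32\pi^2}\int_0^\infty
\frac{t\,dt}{(t+M^2)(t+m_{\eta_1}^2)(t+m_{\eta_2}^2)},
\end{equation}
with $v_H=246$~GeV. One neutrino is massless. We label the massive states by
$(a,b)=(3,2)$ for the normal ordering (NO) and $(a,b)=(1,2)$ for the
inverted ordering (IO). Let $U_a$ and $U_b$ be the corresponding columns of
the standard mixing matrix without Majorana phases, and define
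\begin{equation}
\bm a=\sqrt{m_a}\,U_a,\qquad \bm b=\sqrt{m_b}\,U_b,\qquad \Sigma=m_a+m_b .
\end{equation}
Then $m_\nu=\bm a\bm a^T+e^{i\alpha}\bm b\bm b^T$, where $\alpha$ is the
only Majorana phase. The entries of $m_\nu$ are denoted by $m_{ij}$.

All couplings that reproduce this matrix are given by
\begin{equation}
u=\xi_1(\bm a+e^{i\phi}\bm b),\qquad v=\xi_2(\bm a-e^{i\phi}\bm b),\qquad
e^{i\alpha}=-e^{2i\phi},\qquad 2R\,\xi_1\xi_2=1 .\label{eq:uv}
\end{equation}
This form is known from the minimal seesaw and was used in
Ref.~\cite{HHMS}; see also Ref.~\cite{Gavela}. It is complete because the
quadratic form of $m_\nu$ is a product of two linear forms, which are unique
up to rescaling and exchange. The exchange is $\phi\to\phi+\pi$. We make
$\xi_{1,2}$ positive by rephasing $H_{1,2}$. Any $\xi_{1,2}$ can be
accommodated by the choice of $\lambda_0$.

The following quantities depend on oscillation data only:
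\begin{equation}
p=\frac{b_e}{a_e},\qquad q=\frac{b_\mu}{a_\mu},\qquad P=|p|^2,\qquad Q=|q|^2 .
\end{equation}
We use $P\neq1$, which holds for both orderings. We also use $p\neq q$. This
follows from unitarity, since
$|a_ea_\mu||p-q|=\sqrt{m_am_b}\,|U_{\tau c}|$, where $c$ is the massless
state.

\subsection{Lepton flavor violations (LFVs)}
The radiative decays are given by~\cite{OS,HHMS}
\begin{equation}
\frac{{\rm BR}(\ell_j\to\ell_i\gamma)}{{\rm BR}(\ell_j\to\ell_i\nu\bar\nu)}
=\frac{3\alpha_{\rm em}}{16\pi G_F^2}|D_{ij}|^2,\qquad
D=G_1uu^\dagger+G_2vv^\dagger,\qquad
G_{1,2}=\frac{g_D(x_{1,2})}{2m_{\eta_{1,2}}^2},\label{eq:BR}
\end{equation}
where $g_D>0$ is defined in Appendix~\ref{app:loop}. We replace the Majorana
phase and the ratio $\xi_1/\xi_2$ by one complex variable,
\begin{equation}
w=\rho\,e^{i\phi},\qquad
\rho=\frac{G_1\xi_1^2-G_2\xi_2^2}{G_1\xi_1^2+G_2\xi_2^2}.
\end{equation}
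For any scalar masses, $w$ covers the open unit disc. Each $w\neq0$ gives
$e^{i\alpha}=-w/w^*$ and corresponds to two sets of couplings, one for each
sign of $\rho$. Inserting Eq.~\eqref{eq:uv} into $D$, we find
\begin{equation}
D=\frac{\tr D}{\Sigma}\left(\bm a\bm a^\dagger+\bm b\bm b^\dagger
+w\,\bm b\bm a^\dagger+w^*\bm a\bm b^\dagger\right).\label{eq:D}
\end{equation}
Thus $D/\tr D$ is an affine function of $w$, and the scalar masses have
dropped out of it.

We state the consequences first and derive them afterwards.

\medskip\noindent
(i) \emph{The $\mu\to e\gamma$ amplitude has a zero if and only if
$(P-1)(1-Q)>0$. The zero is unique and lies at}
\begin{equation}
w_\star=-\frac{p^*(1-Q)+q^*(P-1)}{P-Q},\qquad
1-|w_\star|^2=\frac{(P-1)(1-Q)|p-q|^2}{(P-Q)^2}.\label{eq:wstar}
\end{equation}

\noindent
(ii) \emph{For $Q\ne1$, a given neutrino mass matrix admits this zero if and
only if}
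\begin{equation}
m_{ee}\,m_{\mu\mu}\,(m_{e\mu}^*)^2\ \text{is real and non-positive}.
\label{eq:sumrule}
\end{equation}
\emph{If $w_\star\neq0$, the Majorana phase is
$e^{i\alpha}=-w_\star/w_\star^*$, and}
\begin{align}
&|m_{ee}|=\gamma|a_e|^2|P-1|,\qquad |m_{\mu\mu}|=\gamma|a_\mu|^2|1-Q|,\qquad
\gamma^2=1+\frac{4({\rm Im}\,pq^*)^2}{|w_\star|^2(P-Q)^2},\label{eq:mee}\\
&|m_{e\mu}|^2=|a_ea_\mu|^2|p-q|^2-|m_{ee}m_{\mu\mu}|.\label{eq:memu}
\end{align}

\noindent
(iii) \emph{For degenerate doublets at $w=w_\star$, $\mu$--$e$ conversion
vanishes at one loop, and}
\begin{equation}
{\rm BR}(\mu\to3e)=\frac{|C|^2}{4G_F^2},\qquad
C=\frac{K(x)}{128\pi^2m_\eta^2}\,n_{ee}n_{e\mu}^*,\label{eq:m3e}
\end{equation}
\emph{where $K$ decreases from $K(0)=1$ to $K(1)=2/3$.}

\medskip\noindent
(iv) \emph{The one-loop amplitudes for $\mu\to e\gamma$, $\mu\to3e$ and
$\mu$--$e$ conversion vanish together if and only if the doublets are
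degenerate, $w=w_\star$ and $m_{e\mu}=0$. Such a point exists if and only if
$PQ=1$.}

\medskip
In (iii) and (iv) we neglect the $Z$ and Higgs penguins, which are suppressed
by light fermion masses~\cite{HHMS}.

\medskip
\emph{Derivation of (i).} By Eq.~\eqref{eq:D},
\begin{equation}
D_{e\mu}=\frac{\tr D}{\Sigma}\,a_ea_\mu^*\left(1+pq^*+pw+q^*w^*\right).
\label{eq:Demu}
\end{equation}
Set the bracket to zero. Multiply this equation by $p^*$, and subtract its
complex conjugate multiplied by $q^*$. The result is
\begin{equation}
(P-Q)w=-p^*(1-Q)-q^*(P-1).
\end{equation}
For $P=Q$ this would require $(P-1)(p-q)=0$, so there is no zero. For
$P\ne Q$ it gives $w_\star$, and substitution confirms that $w_\star$ is a
zero. The second formula in Eq.~\eqref{eq:wstar} follows by writing
$P-Q=(P-1)+(1-Q)$ and expanding the squares. It shows that $|w_\star|<1$
exactly when $(P-1)(1-Q)>0$.

\emph{Derivation of (ii).} Since $P,Q\neq1$, none of $u_e,v_e,u_\mu,v_\mu$
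vanishes. Put $z=u_ev_\mu/(v_eu_\mu)$. Then
\begin{equation}
\frac{u_eu_\mu^*}{v_ev_\mu^*}=z\left|\frac{u_\mu}{v_\mu}\right|^2,\qquad
\frac{m_{e\mu}^2}{m_{ee}m_{\mu\mu}}=\frac{2+z+z^{-1}}{4}.\label{eq:z}
\end{equation}
By the first relation, $\xi_1/\xi_2$ can be chosen to cancel $D_{e\mu}$ if
and only if $z<0$. By the second, $z<0$ is equivalent to
Eq.~\eqref{eq:sumrule}.

Next, $m_{ee}=a_e^2(1-\tilde p^2)$ with $\tilde p=e^{i\phi}p$, and
$|1-\tilde p^2|^2=(P-1)^2+4({\rm Im}\,\tilde p)^2$. Eq.~\eqref{eq:wstar}
gives $\rho\,{\rm Im}\,\tilde p=-(P-1)\,{\rm Im}(pq^*)/(P-Q)$. This proves
the formula for $|m_{ee}|$, and that for $|m_{\mu\mu}|$ follows in the same
way. Finally, $|m_{ee}m_{\mu\mu}-m_{e\mu}^2|=|a_ea_\mu|^2|p-q|^2$ for any
$\alpha$. By Eq.~\eqref{eq:sumrule}, the two terms on the left add in
modulus, which gives Eq.~\eqref{eq:memu}.

\emph{Derivation of (iii).} Besides the dipole $D$, the photon penguin has a
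monopole form factor proportional to~\cite{HHMS,TV}
\begin{equation}
E=\frac{g_E(x_1)}{m_{\eta_1}^2}uu^\dagger+\frac{g_E(x_2)}{m_{\eta_2}^2}vv^\dagger .
\end{equation}
For degenerate doublets, both $D$ and $E$ are proportional to
$S=uu^\dagger+vv^\dagger$, so $S_{e\mu}=D_{e\mu}=E_{e\mu}=0$ at $w_\star$.
Conversion then vanishes, and $\mu\to3e$ comes from the boxes only. These
give (Appendix~\ref{app:loop})
\begin{equation}
{\cal L}_{\rm box}=-\frac{J_1\left(u_iu_j^*u_ku_l^*+v_iv_j^*v_kv_l^*\right)
-J_2\,n_{ik}n_{jl}^*}{128\pi^2m_\eta^2}
(\bar\ell_i\gamma^\nu P_L\ell_j)(\bar\ell_k\gamma_\nu P_L\ell_l),
\label{eq:box}
\end{equation}
summed over all flavors. We use the identity
\begin{equation}
|u_e|^2u_eu_\mu^*+|v_e|^2v_ev_\mu^*=S_{ee}S_{e\mu}-\tfrac12n_{ee}n_{e\mu}^* .
\end{equation}
The coefficient of $(\bar e\gamma^\nu P_L\mu)(\bar e\gamma_\nu P_Le)$ is
then, for every $w$,
\begin{equation}
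C=\frac{K\,n_{ee}n_{e\mu}^*-2J_1S_{ee}S_{e\mu}}{128\pi^2m_\eta^2},\qquad
K=J_1+2J_2 .\label{eq:C}
\end{equation}
This operator alone gives ${\rm BR}=|C|^2/(4G_F^2)$~\cite{KO}. Setting
$S_{e\mu}=0$ proves Eq.~\eqref{eq:m3e}.

\emph{Derivation of (iv).} Suppose that $D_{e\mu}=E_{e\mu}=0$. By (i),
$Q\neq1$, so $u_eu_\mu^*$ and $v_ev_\mu^*$ are nonzero. Hence $g_D/g_E$ takes
the same value at $x_1$ and $x_2$. This ratio is strictly monotonic
(Appendix~\ref{app:loop}), so the doublets are degenerate. Now (iii) applies.
Since $P\neq1$ implies $m_{ee}\neq0$, the box vanishes exactly when
$m_{e\mu}=0$. The converse follows from (iii). Lastly,
$m_{e\mu}=a_ea_\mu(1-e^{2i\phi}pq)$ vanishes for some $\phi$ exactly when
$PQ=1$, and Eq.~\eqref{eq:sumrule} is then satisfied.

\section{Dark matter}
The DM is $\chi\equiv N$, with no initial asymmetry. We take the scalars to
be heavy enough that coannihilation is negligible.

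\subsection{Relic density}
The $s$-wave cross section for $\chi\bar\chi\to\ell\bar\ell,\nu\bar\nu$ is
(Appendix~\ref{app:xs})
\begin{equation}
\sigma v_{\rm rel}=\frac{M^2}{16\pi}\tr A^2,\qquad
A=\frac{uu^\dagger}{m_{\eta_1}^2+M^2}-\frac{vv^\dagger}{m_{\eta_2}^2+M^2}.
\label{eq:sv}
\end{equation}
For Dirac DM, the observed abundance requires
$\sigma v_{\rm rel}=\sigma_0\simeq4.4\times10^{-26}\,{\rm cm^3/s}$
\cite{SDB,IW}. With $\|A\|^2=\tr A^2$, we impose
\begin{equation}
\|A\|=\frac1{\Lambda M},\qquad
\Lambda=(16\pi\sigma_0)^{-1/2}=2.30~{\rm TeV}.\label{eq:relic}
\end{equation}
This treatment is accurate to about $10\%$ in the cross section. The
condition fixes the common scale of $\xi_{1,2}$ and leaves $w$ free. It is
therefore always compatible with $w=w_\star$.

The relic density also forces the couplings towards $w_\star$. The triangle
inequality for $\|A\|$ and the bound $G_{1,2}(m_{\eta_{1,2}}^2+M^2)\geq5/72$
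of Appendix~\ref{app:loop} give $\tr D\geq5/(72\Lambda M)$. The bracket in
Eq.~\eqref{eq:Demu} equals $p(w-w_\star)+q^*(w-w_\star)^*$. Hence, for
arbitrary scalar masses,
\begin{equation}
|w-w_\star|\leq\frac{72}{5}\,
\frac{\Lambda M\,\Sigma\,|D_{e\mu}|}{|a_ea_\mu|\,\big||p|-|q|\big|}.
\label{eq:confine}
\end{equation}

From here on we take degenerate doublets and define
$T=uu^\dagger-vv^\dagger$. Eq.~\eqref{eq:uv} gives
\begin{equation}
|u|^2=\frac{1+\rho}2\tr S,\qquad |v|^2=\frac{1-\rho}2\tr S,\qquad
|u^\dagger v|=\kappa|u||v|,\qquad\kappa=\frac{|m_a-m_b|}{\Sigma}.
\end{equation}
Since $\|T\|^2=|u|^4+|v|^4-2|u^\dagger v|^2$ and $|R|=\Sigma/(2|u||v|)$, we
obtain
\begin{equation}
\tr S=\frac{\Sigma}{\sqrt W}\|T\|,\qquad
|n_{ee}n_{e\mu}|=\Phi\,\|T\|^2,\label{eq:norms}
\end{equation}
where
\begin{equation}
W=2m_am_b+(m_a^2+m_b^2)|w|^2,\qquad
\Phi=\frac{(1-|w|^2)\,|m_{ee}m_{e\mu}|}{W}.
\end{equation}
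Eq.~\eqref{eq:relic} reads $\|T\|=(m_\eta^2+M^2)/(\Lambda M)$. Inserting it
into Eq.~\eqref{eq:m3e}, we find at $w=w_\star$
\begin{equation}
{\rm BR}(\mu\to3e)=\left[\frac{\sigma_0}{16\pi G_F}\,
\frac{(1+x)^2K(x)}{x}\,\Phi\right]^2\geq2.9\times10^{-10}\,\Phi^2 .
\label{eq:main}
\end{equation}
The inequality holds because $(1+x)^2/x$ and $K(x)$ both decrease on $(0,1]$,
so that their product is at least $8/3$.

The overall mass scale has canceled in Eq.~\eqref{eq:main}, because the box
amplitude and the annihilation cross section both scale as $u^4/M^2$. By
Eqs.~\eqref{eq:wstar}, \eqref{eq:mee} and \eqref{eq:memu}, $\Phi$ is a
function of the oscillation parameters alone.

\subsection{Direct detection}
Ref.~\cite{OS} considered the Higgs penguin, which is negligible for small
Higgs portal couplings. The photon penguin cannot be adjusted in this way, and
we include it. It induces
\begin{equation}
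{\cal L}=\frac{\mu_\chi}{2}\bar\chi\sigma^{\mu\nu}\chi F_{\mu\nu}
+b_\chi\bar\chi\gamma^\mu\chi\,\partial^\nu F_{\mu\nu}.
\end{equation}
The two doublets contribute with opposite signs, since one couples to $\chi$
and the other to $\chi^C$. The one-mediator results of Refs.~\cite{KMS,IW}
then give
\begin{align}
|\mu_\chi|&=\frac{eMf(x)}{32\pi^2m_\eta^2}|\tr T|
=\frac{e\,(1+x)f(x)}{32\pi^2\Lambda}\,\varepsilon,\qquad
\varepsilon=\frac{\Sigma|w|}{\sqrt W},\qquad
f(x)=-\frac{x+\ln(1-x)}{x^2},\label{eq:mu}\\
|b_\chi|&=\frac{e\,\big|\sum_iT_{ii}L_i\big|}{96\pi^2(m_\eta^2-M^2)},\qquad
L_i=\ln\frac{(m_\eta^2-M^2)^2}{m_\eta^2m_{\ell_i}^2}+c(x).
\end{align}
Here $c(1/4)=-1.24$, and $m_e$ is replaced by the typical momentum transfer,
$50$~MeV~\cite{IW}. The magnetic moment is also independent of the mass
scale. It is $\varepsilon$ times that of thermal Dirac DM with a single
doublet mediator.

To compare with LZ~\cite{LZ}, we estimate the spin independent cross section
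$\sigma_{\rm eq}$ that gives the same number of events. For a nucleus with
charge $Z$, mass number $A_N$ and mass $m_A$, the recoil spectrum in Eq.~(20)
of Ref.~\cite{IW} gives
\begin{equation}
\sigma_{\rm eq}\simeq m_p^2\frac{Z^2}{A_N^2}\left[
\frac{2\alpha_{\rm em}\mu_\chi^2}{m_A}
\left\langle\frac{v_\perp^2}{E_R}\right\rangle
+\frac{e^2}{\pi}\left(b_\chi+\frac{\mu_\chi}{2M}\right)^2\right]
+\sigma_{\rm dd}.
\end{equation}
Here $v_\perp$ is the DM velocity transverse to the recoil, the average is
over standard spin independent events, and $\sigma_{\rm dd}$ comes from the
nuclear magnetic moments.

For heavy DM in the standard halo, $\langle v_\perp^2\rangle\simeq
1.1\times10^{-6}$, and the xenon spectrum falls roughly as
$e^{-E_R/20\,{\rm keV}}$. In the window $5.4$--$55$~keV this gives
$\langle1/E_R\rangle\simeq(14~{\rm keV})^{-1}$. The first term is then
$1.4\times10^{-6}\mu_\chi^2$, and $\sigma_{\rm dd}$ adds about $20\%$. For the
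second term we use $|\sum_iT_{ii}L_i|\leq\sqrt2L_e\|T\|$, which holds because
$T$ has rank two. For $m_\eta=2M$ the result is
\begin{equation}
\sigma_{\rm eq}\simeq(6.5\,\varepsilon^2+\Delta)\times10^{-47}\,{\rm cm^2},
\label{eq:seq}
\end{equation}
with $\Delta\lesssim1$ at $M=3$~TeV and $\Delta\lesssim0.4$ at $M=5$~TeV. The
LZ limit in this mass range is about
$3\times10^{-47}(M/{\rm TeV})\,{\rm cm^2}$. This comparison is an estimate of
the total rate and not a likelihood analysis.

\subsection{Indirect detection}
Half of the annihilations produce neutrinos. The flux from symmetric Dirac DM
is half of that from self-conjugate DM with the same cross section. The
charged lepton signal thus corresponds to
$\sigma_0/4=1.1\times10^{-26}\,{\rm cm^3/s}$, summed over flavors. The
strongest H.E.S.S. limit on $\tau^+\tau^-$ is
$1.2\times10^{-26}\,{\rm cm^3/s}$ at $0.7$~TeV~\cite{HESS}. It is weaker at
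higher masses, so the region considered below is allowed.

\subsection{Numerical analysis}
All numbers in this section follow by substitution into the formulas above;
no scan is involved. We use NuFIT~6.0 with atmospheric data~\cite{NuFIT} and
concentrate on the NO, which the latest data favor~\cite{global}. The central
values are
\begin{align}
&s_{12}^2=0.308,\quad s_{23}^2=0.470,\quad s_{13}^2=0.02215,\quad
\delta=212^\circ,\nonumber\\
&m_2=8.654~{\rm meV},\quad m_3=50.13~{\rm meV}.
\end{align}
Leaving the Dirac phase $\delta$ free, we have $|a_e|^2=1.110$~meV,
$|a_\mu|^2=23.04$~meV and
\begin{equation}
P=2.347,\qquad Q=0.1390-0.0258\cos\delta,\qquad
pq^*=0.5687e^{i\delta}-0.0532 .
\end{equation}

The existence of the zero does not depend on the central values. We have
$P=(m_2/m_3)s_{12}^2c_{13}^2/s_{13}^2$ and
$Q\leq(m_2/m_3)(|U_{\mu3}|^{-2}-1)$. Over the full $3\sigma$ ranges, these
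give $1.8<P<3.1$ and $Q<0.25$. By (i), $\mu\to e\gamma$ always has a zero. By
(iv), the three muon processes never vanish together.

\begin{table}[t]
\begin{tabular}{|c||c|c|c|c|c|c||c|c|}\hline
$\delta$ & $|w_\star|$ & $\alpha$ & $|m_{ee}|$ & $|m_{e\mu}|$ & $10^3\Phi$ &
$\varepsilon^2$ & BR, lower bound & BR, $m_\eta=2M$\\\hline
$180^\circ$ & 0.336 & $180^\circ$ & 1.50 & 8.20 & 9.39 & 0.34 &
$2.6\times10^{-14}$ & $1.0\times10^{-13}$\\
$212^\circ$ & 0.392 & $80^\circ$ & 1.83 & 6.95 & 8.51 & 0.42 &
$2.1\times10^{-14}$ & $8.5\times10^{-14}$\\
$270^\circ$ & 0.619 & $317^\circ$ & 1.95 & 4.01 & 2.59 & 0.71 &
$2.0\times10^{-15}$ & $7.9\times10^{-15}$\\
$360^\circ$ & 0.811 & $180^\circ$ & 1.50 & 2.45 & 0.488 & 0.88 &
$7.0\times10^{-17}$ & $2.8\times10^{-16}$\\\hline
\end{tabular}
\caption{Predictions at $w=w_\star$ for the NO. Masses are in meV, and BR is
${\rm BR}(\mu\to3e)$. The values of $|w_\star|$, $\alpha$, $|m_{ee}|$ and
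$|m_{e\mu}|$ hold for any scalar masses. The other columns refer to
degenerate doublets. Under $\delta\to-\delta$, only the sign of $\alpha$
changes.}\label{tab:pred}
\end{table}

Tab.~\ref{tab:pred} lists the predictions. Mu3e aims at single event
sensitivities of $2\times10^{-15}$ in its first phase and about $10^{-16}$ in
its second~\cite{Mu3e}. At $\delta=212^\circ$ the lower bound is ten times the
first of these, and the present limit ${\rm BR}(\mu\to3e)<10^{-12}$
\cite{SINDRUM} already requires $m_\eta\lesssim4M$.

We can also give bounds valid for every $\delta$. The triangle inequality in
Eq.~\eqref{eq:wstar} gives
\begin{equation}
\frac{1-|pq|}{|p|-|q|}\leq|w_\star|\leq\frac{1+|pq|}{|p|+|q|},
\end{equation}
so that $0.335<|w_\star|<0.812$ and $0.33<\varepsilon^2<0.89$. For any
Majorana phase, $|m_{ee}|$ lies between $1.49$ and $3.72$~meV, and
$|m_{e\mu}|$ lies between $1.91$ and $8.21$~meV. Hence
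$3.7\times10^{-4}<\Phi<0.024$, and ${\rm BR}(\mu\to3e)\gtrsim4\times10^{-17}$
at $w_\star$ for every $\delta$.

We now check the constraints at $w=w_\star$ for $m_\eta=2M$ and arbitrary
$\delta$. Here $K=0.855$, $g_D=0.126$, $\|T\|=5M/\Lambda$ and
$\tr S\leq1.73\|T\|$.
\begin{itemize}
\item \emph{Perturbativity.} Completing the square in $\|T\|^2$ gives
$|u|^2,|v|^2\leq\|T\|/\sqrt{1-\kappa^4}=1.153\|T\|$. For $M\leq5$~TeV, all
couplings satisfy the condition $|u_i|,|v_i|<\sqrt{4\pi}$ of Ref.~\cite{OS}.
\item \emph{Muon LFVs.} The decay $\mu\to e\gamma$ and $\mu$--$e$ conversion
vanish. Eq.~\eqref{eq:main} gives ${\rm BR}(\mu\to3e)<7\times10^{-13}$.
\item \emph{Radiative tau decays.} The matrix $D$ is positive semidefinite, so
$|D_{i\tau}|\leq\tr D/2$ for $i=e,\mu$. Thus
${\rm BR}(\tau\to\ell\gamma)\lesssim5\times10^{-10}({\rm TeV}/M)^2$, far
below the limits of $(3$--$4)\times10^{-8}$~\cite{PDG}.
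\item \emph{Three-body tau decays.} For indices with a single $\tau$, we have
$|u_iu_ju_ku_l|\leq0.33|u|^4$ and $|n_{ik}n_{jl}|\leq\sqrt2|u|^2|v|^2$. The
numerator in Eq.~\eqref{eq:box} is then at most $0.36K(\tr S)^2$. This gives
${\rm BR}(\tau\to3\ell)\lesssim2\times10^{-9}$, while the limits are above
$10^{-8}$~\cite{PDG}.
\item \emph{Direct detection.} Eq.~\eqref{eq:seq} is below the LZ limit for
$M\geq3$~TeV. At $5$~TeV, the margin is a factor of about five for
$\delta=212^\circ$, and more than two for every $\delta$.
\end{itemize}
The range $3~{\rm TeV}\lesssim M\lesssim5~{\rm TeV}$ is therefore allowed for
every $\delta$, within the accuracy of Eq.~\eqref{eq:seq}. The scalars are
twice as heavy as the DM, so coannihilation plays no role.

An example that can be checked directly is $\delta=180^\circ$, which is within
$1\sigma$ of the best fit, with
\begin{align}
&M=3~{\rm TeV},\qquad m_\eta=6~{\rm TeV},\qquad
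|\lambda_0|=4.8\times10^{-10},\nonumber\\
&u=(0.2007,\ 2.415,\ 1.287),\qquad v=(-0.6734,\ 0.7197,\ 1.665).
\label{eq:bench}
\end{align}
It has $u_eu_\mu=-v_ev_\mu=0.485$, $\|T\|=6.53$ and $|R|=5.54$~meV.

The cancellation need not be exact. MEG~II requires
$|D_{e\mu}|<2.2\times10^{-10}\,{\rm GeV}^{-2}$. At the value of $\tr D$ of
this example, Eq.~\eqref{eq:Demu} allows an ellipse around $w_\star$ with
semi-axes $0.07$ and $0.11$. The ellipse covers less than $1\%$ of the disc, so
a random scan can easily miss it. Conversely, Eq.~\eqref{eq:confine} shows
that every point obeying Eq.~\eqref{eq:relic} and the MEG~II limit has
\begin{equation}
|w-w_\star|<0.075\,(M/{\rm TeV}),
\end{equation}
whatever the scalar masses are.

For the IO we use $s_{12}^2=0.308$, $s_{23}^2=0.550$, $s_{13}^2=0.02231$,
$m_1=49.08$~meV and $m_2=49.84$~meV. Then $P=0.452$ and $Q\geq1.16$, so the
zero again exists for every $\delta$. The condition $PQ=1$ of (iv) is met at
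$\cos\delta=-0.024$, that is, at $\delta\simeq269^\circ$ or $91^\circ$. There
$|m_{ee}|=48$~meV and $|w_\star|=0.16$. These values of $\delta$ and
$|m_{ee}|$ are known for the texture $m_3=m_{e\mu}=0$~\cite{HIY,GSG}. Here
that texture is selected by the absence of the three muon processes. The
magnetic dipole rate is suppressed at the same point by $\varepsilon^2=0.05$.

\section{Conclusions and discussions}
We have shown that the radiative neutrino model with Dirac DM works with one
singlet fermion, which is the smallest possible number. In contrast to the
conclusion of Ref.~\cite{HHMS}, Yukawa annihilation alone can give the relic
density. The $\mu\to e\gamma$ amplitude has a unique zero,
Eq.~\eqref{eq:wstar}, which exists throughout the $3\sigma$ ranges of the NO.
Compared with Ref.~\cite{OS}, we use half as many Yukawa couplings, impose the
MEG~II limit, and include the box diagrams and the electromagnetic moments of
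the DM.

The smaller model is also more predictive. The lightest neutrino is massless,
and the zero fixes the Majorana phase. For degenerate doublets it implies a
distinctive signal: $\mu\to3e$ at the rate of Eq.~\eqref{eq:main}, without
$\mu\to e\gamma$ or $\mu$--$e$ conversion at one loop, together with a DM
magnetic moment close to the present sensitivity.

These results have some limitations. We know of no symmetry that enforces
$w=w_\star$, and at $3$~TeV two real parameters have to be adjusted to about
$10\%$. Eq.~\eqref{eq:main} holds at the zero and for degenerate doublets.
Away from the zero, the full Eq.~\eqref{eq:C} and the penguins must be used,
and unequal scalar masses can reduce the box. The couplings are large, as for
any multi-TeV thermal relic of this kind, and we have not computed two-loop
corrections, which are of order $|u|^2/(16\pi^2)\lesssim8\%$. Since the map
$w\mapsto D_{e\mu}$ has a nonzero Jacobian at $w_\star$, small corrections
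move the zero and do not remove it. A dedicated LZ likelihood would be needed
to locate the lower end of the mass range precisely.

\appendix
\section{Dark matter cross section}\label{app:xs}
At threshold, scalar exchange and a Fierz transformation give the interaction
$-\frac14A_{ij}(\bar L_i\gamma^\mu L_j)(\bar\chi\gamma_\mu\chi)$. The minus
sign in $A$ arises because the vector current is odd under $\chi\to\chi^C$.
The axial current of $\chi$ is proportional to the total momentum and does not
contribute for massless leptons. Each final state has
$\sigma v_{\rm rel}=M^2|A_{ij}|^2/(32\pi)$. Summing over flavors and over the
two components of $L$ gives Eq.~\eqref{eq:sv}.

For degenerate doublets, the squared amplitude summed over spins and flavors
is, for each component of $L$,
\begin{equation}
\sum|{\cal M}|^2=\frac{|u|^4(M^2-\hat t)^2}{(m_\eta^2-\hat t)^2}
+\frac{|v|^4(M^2-\hat u)^2}{(m_\eta^2-\hat u)^2}
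-\frac{2|u^\dagger v|^2M^2\hat s}{(m_\eta^2-\hat t)(m_\eta^2-\hat u)},
\end{equation}
where $\hat s,\hat t,\hat u$ are the Mandelstam variables. Put
$\hat s=4M^2(1+\epsilon)$ and $r=2x/(1+x)$. To first order in $\epsilon$, the
cross section in the rest frame of one DM particle is Eq.~\eqref{eq:sv}
multiplied by
\begin{equation}
1+\frac\epsilon3\left[1-10r+3r^2+(4-4r+2r^2)
\frac{2|u^\dagger v|^2}{\|T\|^2}\right].
\end{equation}
For both orderings,
$2|u^\dagger v|^2/\|T\|^2\leq(m_a-m_b)^2/(4m_am_b)<1$. The effective value of
$\epsilon$ in the relic density is $3T_f/(4M)\simeq0.03$, where $T_f$ is the
freeze-out temperature. The correction is thus at most $6\%$.

\section{Loop functions}\label{app:loop}
The penguin functions of Refs.~\cite{OS,HHMS,TV} can be written as
\begin{equation}
g_D(x)=\int_0^1\frac{y^2(1-y)\,dy}{y+(1-y)x},\qquad
g_E(x)=\int_0^1\frac{y^3\,dy}{y+(1-y)x}.
\end{equation}
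The probability density $12y^2(1-y)$ has mean $3/5$. Jensen's inequality
therefore gives $g_D\geq5/[12(3+2x)]$, and hence $(1+x)g_D/2\geq5/72$.

With $s=(1-y)/y$, the ratio $g_D/g_E$ is the mean of $s$ for the weight
$y^2dy/(1+sx)$. Its derivative with respect to $x$ is minus the covariance of
$s$ and $s/(1+sx)$. Both are increasing functions of $s$, so the derivative is
strictly negative.

For the boxes, the exchange of $N$ with momentum $p_1$ gives the operators
\begin{equation}
\frac{u_iu_j^*|\eta_1^+|^2+v_iv_j^*|\eta_2^+|^2}{p_1^2-M^2}\,
\bar\ell_i\slashed p_1P_L\ell_j,\qquad
\frac{M\,n_{ik}\,\eta_1^-\eta_2^-}{2(p_1^2-M^2)}\,
\bar\ell_iP_R\ell_k^C+{\rm h.c.},
\end{equation}
where $\eta_{1,2}^\pm$ are the charged scalars. We close the scalar lines.
Two operators of the first kind give $-J_1/(16\pi^2m_\eta^2)$, times $1/2$
from the second order expansion and $1/4$ from the angular average. An
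operator of the second kind and its conjugate give $J_2/(16\pi^2m_\eta^2)$,
times $1/4$ from the vertices and $1/2$ from the Fierz transformation. The
integrals are
\begin{equation}
J_1=\int_0^\infty\frac{t^2\,dt}{(t+x)^2(t+1)^2},\qquad
J_2=\int_0^\infty\frac{x\,t\,dt}{(t+x)^2(t+1)^2}.
\end{equation}
This gives Eq.~\eqref{eq:box}. Its flavor structure agrees with
Ref.~\cite{HHMS}. For $u=v$ it reduces to two copies of the Majorana result,
which is proportional to $J_1-2J_2$~\cite{TV,Arnan}.

Finally, $t^2+2xt=(t+x)^2-x^2$ gives
\begin{equation}
K(x)=1-\int_0^\infty\left(\frac{x}{t+x}\right)^2\frac{dt}{(t+1)^2}
=1-\frac{x(1-x^2)+2x^2\ln x}{(1-x)^3}.
\end{equation}
The first form shows that $K$ decreases from $K(0)=1$ to $K(1)=2/3$.

\end{document}
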